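\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Relay QKD Chains \& the Exact Cost of Compromised Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the secret-key capacity of a chain of QKD relays on one fibre when an unknown coalition of relays is compromised. The relays have no quantum memory: in each timeslot a relay either intercepts and resends a photon or passes it through a modulator. For every placement of the relays and every family of coalitions, the capacity is the value of an explicit linear program. It is attained by a form of bit transport that is composably secure against coherent attacks and cheating relays. On a long uniform chain with segment transmissivity $\eta$, the capacity against all coalitions without $t+1$ consecutive relays is $\max_{d}(1-t/d)\eta^{d}$. We also find the best rate of any network of point-to-point QKD links on the same fibre. Our scheme can exceed it by a factor of order $t^{2}$.
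\end{abstract}

\section{Introduction}

Quantum Key Distribution (QKD) [1] allows two users to grow a secret key whose security rests on physical law, but fibre loss confines a single link to a limited range. Until quantum repeaters are available, longer distances must be bridged by relays that hold classical data, and each of these is a place from which the key might be stolen. We ask how much key a chain can deliver when some of its relays, we do not know which, are working for the eavesdropper.

Phoenix and Barnett [2], building on [3], studied relays that intercept and resend each photon. They showed that a classical post-processing step, bit transport, preserves the single-link key rate on a noiseless chain of any length, provided that every relay is trusted. To reduce this trust they let relays drop out at random (see also [4]) and added the keys of $n$ logical channels, each omitting one of the $n$ relays. This gives at most $1/n$ bits per timeslot and protects against any one relay. For $n\geq3$ it does not force the eavesdropper to compromise every relay, as was claimed in [2]: each relay knows $n-1$ of the $n$ shares, so any two relays know them all.

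Relays that only announce parities now have security proofs in the presence of noise [5,6]. Secret sharing over disjoint paths tolerates a bounded total number of compromised relays [7--9], and resharing tolerates a bounded number in each layer of a network [10,11]. If every relay announces the sum of its link keys, the final key is safe unless the coalition disconnects the users [12]. Chaudhary \textit{et al.}\ [13] apply this idea to a chain of twin-field links that skip relays, and obtain security against any coalition without a long run of consecutive relays. All these schemes start from data shared by \textit{pairs} of stations, and we call them point-to-point networks.

Here a relay that drops out also applies a secret phase flip to the passing photon. One photon then serves every pair of stations along its path, whichever of them turn out to be honest. We show that overlapping links of this kind, joined by a single random hash, achieve the exact capacity of the chain against any family of coalitions. We then bound all point-to-point networks on the same fibre, so that our improvement holds over the whole class and not just over its published members.

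The operation of one such link is not our invention. Successive modulation of one qubit was proposed for secret sharing by Schmid \textit{et al.}\ [14], as a substitute for GHZ states [15], and underlies the Qline architecture [16]. Grilo, Hanouz and Marin [17] proved a Qline secret-sharing protocol composably secure, using common linear syndromes and hashes as we do. Testing pairs of parties in the conjugate basis comes from GHZ secret sharing [18]. In those works the signal, or the entangled state, has to reach all the parties. What is new here is the extension to a chain of any length, its optimality, and its separation from point-to-point networks.

\section{Pass-Through Relays}

We number the stations $0,\ldots,n+1$, with Alice at $0$, the relays $R_{1},\ldots,R_{n}$ in order along the fibre, and Bob at $n+1$. The signal is one photon in two time bins, with basis states $|0\rangle,|1\rangle$ and $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt{2}$. If several wavelengths are used, each counts as a separate timeslot.

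At the start of a timeslot each relay is set to be \textit{active} or \textit{passive}. Alice and Bob are always active. Consecutive active stations $i<j$ form a \textit{link} $e=(i,j)$, and the stations $i,\ldots,j$ are said to be \textit{on} it. One end may send a photon in any state, each passive relay may apply any unitary to it, and the other end may make any measurement. The drop-out relays of [2] are the case in which the unitaries are the identity.

The photon arrives, whatever its state, with probability $\eta_{e}$, the product of the transmissivities of the segments of $e$. A finite reach may be imposed by setting $\eta_{e}=0$ for links that are too long. Stations store only classical data, on which all their choices may depend. Authenticated public broadcast is free. Which relays were active, and whether a photon was sent, must be announced sooner or later.

Let $x_{e}$ be the expected fraction of timeslots in which $e$ is a link. The links of a timeslot form a path from $0$ to $n+1$, so $x$ is a unit flow on the pairs $i<j$. Conversely, every such flow is a mixture of paths. We call $x$ a \textit{schedule}.

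Eve controls the fibre and a coalition $S$ of relays, who may behave arbitrarily. The other stations are \textit{honest}. Their devices are ideal and admit only the two signal modes, into which Eve may put any light she likes. Let $\rho$ be the subnormalised state of the two $\ell$-bit keys and Eve's system when the protocol does not abort. The protocol is $\varepsilon$-secure against $S$ if, for every attack,
\[
\tfrac{1}{2}\left\Vert \rho_{K_{A}K_{B}E}-\omega_{K_{A}K_{B}}\otimes\rho_{E}\right\Vert _{1}\leq\varepsilon,
\]
where $\omega$ describes two equal, uniformly random keys. This is the usual composable criterion.

The users know only that $S$ belongs to some family $\mathcal{A}$. The capacity $C(\mathcal{A})$ is the supremum of the rates $\ell/N$ achievable over $N\rightarrow\infty$ timeslots, with $\varepsilon\rightarrow0$ for all $S\in\mathcal{A}$ and with vanishing probability of aborting when there is no attack.

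A \textit{gap} of $S$ is a pair $u<v$ of honest stations with no honest station between them. This includes the case $v=u+1$. A link $(i,j)$ \textit{spans} the gap if $i\leq u$ and $j\geq v$, which we write $e\supseteq[u,v]$. Sections 3 and 4 prove the following.

\medskip\noindent\textbf{Result 1.} \textit{For every chain and every non-empty family $\mathcal{A}$,}
\begin{equation}
C(\mathcal{A})=\max_{x}\ \min_{(u,v)}\ \sum_{e\supseteq[u,v]}x_{e}\eta_{e},\label{cap}
\end{equation}
\textit{where $x$ ranges over schedules and $(u,v)$ over all gaps of all $S\in\mathcal{A}$.}\medskip

This is a linear program with $O(n^{2})$ variables and constraints, however large $\mathcal{A}$ may be.

\section{Bit Transport on Overlapping Links}

We begin with four relays and lossless links that can skip one relay. Two timeslots are used as follows, with boxes marking the active relays:
\begin{align*}
1:\quad & A\longrightarrow R_{1}\longrightarrow\fbox{$R_2$}\longrightarrow R_{3}\longrightarrow\fbox{$R_4$}\longrightarrow B\\
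2:\quad & A\longrightarrow\fbox{$R_1$}\longrightarrow R_{2}\longrightarrow\fbox{$R_3$}\longrightarrow R_{4}\longrightarrow B
\end{align*}
Each link starts with a photon in the state $|+\rangle$. Every station on the link applies a phase flip or not, according to a secret bit, and the photon is measured in the basis $|\pm\rangle$. The outcome is published and equals the sum of these bits modulo 2. Each relay now announces the sum of all its bits from both timeslots. Bob can then deduce the sum of Alice's bits, and this is the key.

Suppose that $R_{1}$ and $R_{4}$ are compromised but follow the protocol. Had the passive relays simply dropped out, these two would know the keys of both paths. Now, however, we can complement the bits of $A$ and $R_{2}$ on link $(0,2)$, those of $R_{2}$ and $R_{3}$ on link $(2,4)$, and those of $R_{3}$ and $B$ on link $(3,5)$. The key changes and nothing seen by Eve does. All we needed was one link spanning each gap.

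To make this secure against general attacks we add a test. Let $\nu_{0},\nu_{1}$ be the photon numbers in the two bins and $\nu=\nu_{0}+\nu_{1}$. On each link that it is on, and in each timeslot, a station privately chooses one of two modes.

\begin{description}
\item[Key mode] (probability $1-p$). It applies $e^{i\theta\nu}(-1)^{b\nu_{1}}$, with a uniformly random phase $\theta$ and bit $b$, and records $b$.

\item[Test mode] (probability $p$). It counts the photons in both bins. If $\nu\geq2$ it raises an alarm. Otherwise it resends the state that it found, which may be the vacuum, and records $a=\nu_{1}$.
\end{description}

A testing relay is an intercept/resend relay that is active for that timeslot and says so later, so the protocol is of the kind allowed in Section 2. We continue to name links as if nobody tested.

Fix a public schedule in which link $e$ is used $N_{e}$ times. Links may be left idle, and these are ignored below. Choose a small $\gamma>0$ and test thresholds $q_{e}\geq0$ with $q_{e}+3\gamma\leq1/2$, and put
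\[
p=\frac{\gamma}{2n+4},\quad M_{e}=\lfloor(1-\gamma)\eta_{e}N_{e}\rfloor,\quad m_{e}=\lfloor(1-\gamma)M_{e}\rfloor,\quad M=\min_{e}M_{e}.
\]
Let $H_{e}$ be an $s_{e}\times m_{e}$ parity-check matrix. Bit strings are added modulo 2. The protocol is:

\begin{enumerate}
\item On each link the left end prepares $|+\rangle$. Every station on the link, the ends included, applies its chosen mode. The right end then measures in the basis $|\pm\rangle$.

\item The right end of each link $e$ lists its first $M_{e}$ detections and their outcomes. No mode is disclosed until all the lists are public.

\item Every station publishes where it tested and what it found. The first $m_{e}$ listed timeslots in which no station on $e$ declared a test are \textit{kept}. The protocol aborts if there is an alarm, or if a list or kept set is too short. It also aborts if, for some $u<v$ on a link $e$, more than $p^{2}(q_{e}+\gamma)M_{e}$ listed timeslots have both testing with $a_{u}\neq a_{v}$.

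\item Let $\Omega$ be the set of kept pairs (link, timeslot). Station $v$ collects its bits in a string $b_{v}\in\{0,1\}^{\Omega}$, with zeros on links that it is not on. The outcomes form a string $o$. Each station on $e$ publishes the syndrome under $H_{e}$ of its bits on $e$. From these Bob forms an estimate $\hat{w}$ of the error $w=o+\sum_{v}b_{v}$, using public data only.

\item Alice publishes a uniformly random $(\ell+\tau)\times|\Omega|$ binary matrix $G$. Each relay publishes $P_{v}=Gb_{v}$. Alice and Bob compute
\[
Y_{A}=Gb_{0},\qquad Y_{B}=G(b_{n+1}+o+\hat{w})+\sum_{v=1}^{n}P_{v}.
\]

\item Each splits the result as $Y=(K,T)$, where the key $K$ has $\ell$ bits and $T$ has $\tau$. Alice publishes a fresh uniformly random $\tau\times\ell$ matrix $F$ and the string $FK_{A}+T_{A}$. Bob aborts unless this equals $FK_{B}+T_{B}$.
\end{enumerate}

If nobody cheats and $\hat{w}=w$, then $Y_{A}=Y_{B}$.

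\subsection{Security Across One Gap}

We use the following standard facts [19]. For a possibly subnormalised state with $X$ classical, $H_{\min}(X|E)\geq k$ if $\rho_{XE}\leq2^{-k}I_{X}\otimes\xi_{E}$ for some $\xi_{E}\geq0$ of trace at most one. Processing $E$ cannot lower $H_{\min}$, and revealing $s$ bits lowers it by at most $s$. Finally, if $H_{\min}(X|E)\geq k$ and $G$ is a uniformly random matrix with $k'$ rows, then $GX$ is within trace distance $2^{-(k-k')/2}$ of being uniform and independent of $(G,E)$.

With $h$ the binary entropy, define
\begin{equation}
D_{uv}=\sum_{e\supseteq[u,v]}\left[m_{e}-M_{e}\,h(q_{e}+3\gamma)-s_{e}\right].\label{D}
\end{equation}
Let $(u,v)$ be a gap with $D_{uv}\geq\ell+\tau+2\sigma$, where $\sigma>0$. Let $E_{uv}$ consist of Eve's system after step 4, the strings of all other honest stations, and the sum $b_{u}+b_{v}$. We shall show that, on the branch that has not aborted, $Gb_{u}$ is within trace distance
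\begin{equation}
\varepsilon_{1}=(2n+6)\,e^{-p^{4}\gamma^{2}M}+2^{-\sigma}\label{eps1}
\end{equation}
of being uniform and independent of $(G,E_{uv})$. For this purpose we hand Eve every source, every final detector and every station other than $u$ and $v$.

\textit{Delaying the choice of mode.} Averaging over $\theta$ has the same effect on the light as measuring $\nu$. We may therefore suppose that the station always begins by measuring $\nu$ and telling Eve the result. It then copies the parity of $\nu_{1}$ to a private qubit with the isometry
\begin{equation}
V=\Pi_{\mathrm{even}}\otimes|0\rangle+\Pi_{\mathrm{odd}}\otimes|1\rangle.\label{V}
\end{equation}
Since $\langle\pm|V=(\pm1)^{\nu_{1}}/\sqrt{2}$, measuring this qubit in the basis $|\pm\rangle$ reproduces key mode, with outcome $b$. When $\nu\leq1$, measuring it in the basis $|0\rangle,|1\rangle$ reproduces test mode, with outcome $a$. For these inputs the mode can thus be chosen after step 2, independently of the state at that time.

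When $\nu\geq2$ the mode is chosen at once. Either there is an alarm, or the station is in key mode and we call the input \textit{tagged}, as in [20]. The probability that $u$ or $v$ collects more than $\gamma M/2$ tags with no alarm is at most $\delta_{1}=2e^{-p\gamma M/2}$. We discard this event, at a cost of $\delta_{1}$ in trace distance.

\textit{The test.} Purify the state after step 2, together with the mode choices, and call it $|\psi\rangle$. Write $a_{u},a_{v}$ for the computational values of the private qubits. For a link $e$ spanning the gap, let $W_{e}$ count the listed timeslots, untagged at both $u$ and $v$, in which $a_{u}\neq a_{v}$. Let $Q$ project onto the event that $W_{e}\leq(q_{e}+2\gamma)M_{e}$ for all such $e$. Let $\Pi$ project onto the event that the pair $(u,v)$ passes its tests. Both projectors are diagonal in the computational basis and controlled by classical records.

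Given the computational values, the number of disagreements seen in the test on $e$ is binomial with parameters $W_{e}$ and $p^{2}$. If $W_{e}>(q_{e}+2\gamma)M_{e}$, Hoeffding's inequality bounds the probability of passing by $e^{-2p^{4}\gamma^{2}M_{e}}$. There are fewer than $(n+2)^{2}$ links, so
\[
\left\Vert (I-Q)\Pi|\psi\rangle\right\Vert ^{2}\leq\delta_{2}=(n+2)^{2}e^{-2p^{4}\gamma^{2}M}.
\]
We replace $\Pi|\psi\rangle$ by $Q\Pi|\psi\rangle$. This moves the final state, and also its ideal counterpart, by at most $\sqrt{\delta_{2}}$ in trace distance.

\textit{The entropy.} Complete step 3, leaving the key-mode qubits of $u$ and $v$ unmeasured, and condition on the classical records. Eve may have influenced which timeslots are kept, but $u$ and $v$ are in key mode in all of them. Whatever the kept set, the values $a_{u}$ and $a_{v}$ differ in at most $(q_{e}+3\gamma)M_{e}$ of its positions on a spanning link $e$, tags included.

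In each of the $m=\sum_{e\supseteq[u,v]}m_{e}$ kept positions on spanning links, apply a controlled-NOT from the qubit of $v$ to that of $u$. The qubit of $u$ now has computational value $a_{u}+a_{v}$, and its $|\pm\rangle$ outcome is still $b_{u}$. The $|\pm\rangle$ outcome of the qubit of $v$ is $b_{u}+b_{v}$. Give Eve everything except these $m$ qubits of $u$. The state has the form
\[
\sum_{z\in\mathcal{W}}|z\rangle|\phi_{z}\rangle,\qquad\log_{2}|\mathcal{W}|\leq\sum_{e\supseteq[u,v]}M_{e}\,h(q_{e}+3\gamma).
\]
We follow the argument of Bouman and Fehr [21]. An outcome $b$ leaves Eve with the vector $|\chi_{b}\rangle=2^{-m/2}\sum_{z}(-1)^{b\cdot z}|\phi_{z}\rangle$, and the Cauchy--Schwarz inequality gives
\[
|\chi_{b}\rangle\langle\chi_{b}|\leq2^{-m}|\mathcal{W}|\sum_{z}|\phi_{z}\rangle\langle\phi_{z}|.
\]
Summing over the classical records, the min-entropy of these $m$ bits is at least $m-\sum_{e\supseteq[u,v]}M_{e}h(q_{e}+3\gamma)$.

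Now reveal the syndromes of $u$ on the spanning links, which take $\sum_{e\supseteq[u,v]}s_{e}$ bits. Eve can compute all the other honest syndromes, and so can produce $E_{uv}$. The remaining coordinates of $b_{u}$ are either zero or equal to those of $b_{u}+b_{v}$. Hence $H_{\min}(b_{u}|E_{uv})\geq D_{uv}$ for the projected state, and hashing contributes a distance of at most $2^{-\sigma}$. Since $\delta_{1}+2\sqrt{\delta_{2}}+2^{-\sigma}\leq\varepsilon_{1}$, the claim follows.

\subsection{Security of the Whole Chain}

Let the honest stations be $0=u_{0}<u_{1}<\cdots<u_{k}=n+1$, and suppose that every gap satisfies $D_{uv}\geq\ell+\tau+2\sigma$. Let $E$ be Eve's system after step 4, and define
\[
Y_{j}=G(b_{u_{0}}+\cdots+b_{u_{j}})\quad(0\leq j<k),\qquad\bar{b}=b_{u_{0}}+\cdots+b_{u_{k}}.
\]
For the gap $(u,v)=(u_{j},u_{j+1})$, the pair $(G,E_{uv})$ determines $\bar{b}$, every $Y_{i}$ with $i\neq j$, and $Y_{j}+Gb_{u}$. By Section 3.1, replacing $Y_{j}$ with a fresh uniform string therefore moves the joint state of $(Y_{0},\ldots,Y_{k-1},G,\bar{b},E)$ by at most $\varepsilon_{1}$. Each replacement is a channel and so contracts trace distance. Making all $k$ replacements moves the state by at most $(n+1)\varepsilon_{1}$.

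Consider the state after these replacements. The honest relays publish $Y_{j-1}+Y_{j}$ for $1\leq j<k$, and these strings are jointly independent of $Y_{0}=Y_{A}$. Whatever the compromised relays publish,
\[
Y_{A}+Y_{B}=G(\bar{b}+o+\hat{w})+\sum_{v\in S}P_{v}.
\]
Bob's decision in step 6 depends only on this sum and on $F$, so it is a function of $\bar{b}$ and public data. Alice's last message is masked by $T_{A}$. Thus $K_{A}$ is exactly uniform and independent of everything that Eve holds, including the decision.

In the real state, $K_{A}$ is therefore within $2(n+1)\varepsilon_{1}$ of being uniform and independent of Eve; the factor 2 allows for the change in her marginal. Since $F$ is chosen after all the $P_{v}$ are public, unequal keys are accepted with probability at most $2^{-\tau}$. We have proved:

\medskip\noindent\textbf{Result 2.} \textit{The protocol is $\varepsilon$-secure, with $\varepsilon=2^{-\tau}+2(n+1)\varepsilon_{1}$, against every coalition all of whose gaps satisfy $D_{uv}\geq\ell+\tau+2\sigma$.}

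\subsection{The Key Rate}

Suppose that, with no attack, the timeslots are independent, multi-photon inputs do not occur, and link $e$ gives a detection with probability $\eta_{e}$ whatever the modes. Given a detection, let two testing stations disagree with probability at most $q_{e}$, and let a kept position be in error with probability at most $f_{e}\leq1/2$.

Fix $\gamma$ and let $N_{e}/N\rightarrow x_{e}$. The expected fraction of listed timeslots containing a test is at most $\gamma/2$, so steps 2 and 3 succeed with probability tending to one. Linear codes for the binary symmetric channel allow $w$ to be decoded with $s_{e}=\lceil(h(f_{e})+\gamma)m_{e}\rceil$. Taking $\tau=\sigma=\lceil\sqrt{N}\rceil$ makes $\varepsilon\rightarrow0$. Letting $\gamma\rightarrow0$ in (\ref{D}), and leaving idle any link that would contribute nothing, we can approach the rate
\begin{equation}
\min_{(u,v)}\ \sum_{e\supseteq[u,v]}x_{e}\,\eta_{e}\max\{0,\,1-h(q_{e})-h(f_{e})\}.\label{noisy}
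\end{equation}
With loss alone, $q_{e}=f_{e}=0$. This proves that the right-hand side of (\ref{cap}) is achievable.

\section{The Limit on the Key Rate}

In the four-relay example, suppose that $R_{2}$ is compromised. In timeslot 1 it absorbs the photon from the left and prepares the photon going to the right, so nothing secret passes it. Only the link $(1,3)$ helps. We now show that no protocol can evade this kind of accounting, using the conditional mutual information argument of [22].

Take any protocol, any $S\in\mathcal{A}$ and any gap $(u,v)$ of $S$. Let the coalition follow the protocol and let Eve leave the fibre alone. The schedule $x$ is then the same for every $S$, and all stored data are classical. Write $\mathsf{L}$ for the data of stations $0,\ldots,u$ and $\mathsf{R}$ for those of stations $v,\ldots,n+1$. Write $\mathsf{Z}$ for the public transcript together with the data of the relays inside the gap.

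Anything that is eventually announced can be placed in $\mathsf{Z}$ as soon as it is created, without altering the final $\mathsf{Z}$. We do this for the active or passive settings and for the decisions to send a photon. The quantity $J=I(\mathsf{L};\mathsf{R}|\mathsf{Z})$ starts at zero, and each step of the protocol is of one of three kinds.

\begin{enumerate}
\item Data generated from $(\mathsf{L},\mathsf{Z})$ and fresh randomness are added to $\mathsf{L}$, or likewise on the right. This leaves $J$ unchanged.

\item Data $X$ generated in the same way are added to $\mathsf{Z}$. Then
\[
I(\mathsf{L};\mathsf{R}|\mathsf{Z}X)\leq I(\mathsf{L}X;\mathsf{R}|\mathsf{Z})=J,
\]
and likewise for data generated on the right.

\item A photon is sent on a link $e$ that spans the gap, say from left to right, and the outcome $Y$ is added to $\mathsf{R}$. Then $J$ increases by $I(\mathsf{L};Y|\mathsf{R}\mathsf{Z})$. Given $\mathsf{R}$ and $\mathsf{Z}$, the outcome comes from a fixed measurement on a qubit whose state depends on $\mathsf{L}$, and which arrives independently with probability $\eta_{e}$. By Holevo's bound the increase is at most $\eta_{e}$.
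\end{enumerate}

A link $(i,j)$ that does not span the gap has $j<v$ or $i>u$. It involves at most one of $\mathsf{L}$ and $\mathsf{R}$, so its outcome is a step of the first or second kind. At the end, therefore, $J\leq N\sum_{e\supseteq[u,v]}x_{e}\eta_{e}$.

Set both keys to zero on an abort, and let $\varepsilon'$ be $\varepsilon$ plus the abort probability. The keys are within total variation distance $\varepsilon'$ of an ideal key independent of $\mathsf{Z}$. Fano's inequality gives $H(K_{A}|K_{B})\leq\varepsilon'\ell+1$. Applied to a coupling of $K_{A}$ with a uniform string, it also gives $H(K_{A}|\mathsf{Z})\geq\ell-\varepsilon'\ell-1$. Hence
\begin{equation}
(1-2\varepsilon')\ell-2\leq I(K_{A};K_{B}|\mathsf{Z})\leq J\leq N\sum_{e\supseteq[u,v]}x_{e}\eta_{e}.\label{conv}
\end{equation}
This holds for every gap with the same $x$, which completes the proof of Result~1.

\section{QKD Without Modulation}

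Let us now see what point-to-point networks can do on the same fibre. Passive relays take no part in a link. One use of a link of length $d=j-i$ gives its two ends a fresh common secret of entropy $c_{d}$, where $c_{1}\geq c_{2}\geq\cdots$. The link technology and the classical processing are arbitrary.

Write $\mathcal{A}_{t}$ for the family of all coalitions that do not contain $t+1$ consecutive relays. For $t=1$, the scheme of [12] needs a key on every link of length one or two. Three such links cross each interior segment, so with $c_{1}=c_{2}=1$ its rate is $1/3$, against the $1/2$ of our example.

For general $t$, with $c_{t+1}>0$, put
\begin{equation}
r_{t}=\left(\sum_{d=1}^{t+1}\frac{d}{c_{d}}\right)^{-1}.\label{rt}
\end{equation}
For each $d\leq t+1$ and each residue modulo $d$, make the relays in that residue class active in a fraction $r_{t}/c_{d}$ of the timeslots. Every pair of stations at distance at most $t+1$ then obtains key at rate at least $r_{t}$. The two ends of every gap are such a pair, so the scheme of [12] delivers rate $r_{t}$.

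To see that this is optimal, let $n\geq2t+2$ and $g=\lfloor n/2\rfloor$. For any coalition $S$, repeat Section 4 with the data of $S$ in $\mathsf{Z}$, and with those of the honest stations on the two sides of the segment $(g,g+1)$ in $\mathsf{L}$ and $\mathsf{R}$. A link key raises $J$ only if its ends are honest and on opposite sides. Thus
\begin{equation}
(1-2\varepsilon')\ell-2\leq N\sum_{\substack{i\leq g<j\\ i,j\notin S}}x_{ij}\,c_{j-i}.\label{cut}
\end{equation}

We average this over a random coalition. Choose $\alpha\leq g<\beta$ with $\beta-\alpha\leq t+1$, with probability $r_{t}/c_{\beta-\alpha}$. There are $d$ such pairs at each distance $d$, so the probabilities sum to one. Leave honest the relays at $\alpha-k(t+1)$ and $\beta+k(t+1)$, for $k=0,1,\ldots$, and compromise all the others. This coalition belongs to $\mathcal{A}_{t}$.

Consider a link between relays $i\leq g<j$. Its ends are both honest only if $i\equiv\alpha$ and $j\equiv\beta$ modulo $t+1$. This singles out at most one choice of $(\alpha,\beta)$, and that choice has $\beta-\alpha\leq j-i$. The average coefficient of $x_{ij}$ in (\ref{cut}) is therefore at most $r_{t}c_{j-i}/c_{\beta-\alpha}\leq r_{t}$. A crossing link that ends at Alice or Bob has length at least $g+1$, so its coefficient is at most $c_{g+1}$. Since $\sum_{i\leq g<j}x_{ij}=1$, we obtain:

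\medskip\noindent\textbf{Result 3.} \textit{For $n\geq2t+2$, no point-to-point network secure against $\mathcal{A}_{t}$ has rate above $\max\{r_{t},c_{\lfloor n/2\rfloor+1}\}$. Its capacity is exactly $r_{t}$ whenever $c_{\lfloor n/2\rfloor+1}\leq r_{t}$.}\medskip

The last condition holds on every sufficiently long chain if $c_{d}\rightarrow0$. Links that yield at most one bit per timeslot then give a rate of at most $2/[(t+1)(t+2)]$.

\section{Trusting the Relays}

We now evaluate (\ref{cap}) when every segment has transmissivity $\eta<1$. The gaps of $\mathcal{A}_{t}$ are the pairs with $v-u\leq t+1$. Fix $d>t$ and make each residue class modulo $d$ active in turn. At least $d-t$ of these $d$ settings have no active relay inside a given gap, and no link is longer than $d$. The rate $(1-t/d)\eta^{d}$ is therefore achievable for every $n$.

For the reverse inequality, add the constraints in (\ref{cap}) for the $n+1-t$ gaps $(u,u+t+1)$. A link of length $d$ spans at most $\max\{0,d-t\}$ of them, and every schedule has $\sum x_{ij}(j-i)=n+1$. For $n\geq t$ this gives
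\begin{equation}
\max_{d>t}\left(1-\frac{t}{d}\right)\eta^{d}\ \leq\ C(\mathcal{A}_{t})\ \leq\ \frac{n+1}{n+1-t}\,\max_{d>t}\left(1-\frac{t}{d}\right)\eta^{d}.\label{uni}
\end{equation}
The lower bound is also the rate that secret sharing over $d$ disjoint paths gives against $t$ compromised relays \textit{in total}. We keep that rate while allowing as many as $t$ relays in every $t+1$ to be compromised. Indeed, the two families have the same gaps and hence exactly the same capacity.

On a long chain, (\ref{uni}) is strictly better than the point-to-point capacity for single-photon links whenever $t\geq1$, because $r_{t}<c_{t+1}/(t+1)$ and $c_{t+1}=\eta^{t+1}$. The gain is small when each segment is very lossy, and large when the relays are close together. For $\eta=0.95$ and $t=4$, the choice $d=11$ gives $0.36$ bits per timeslot, while no point-to-point network of one-bit links exceeds $1/15$.

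The ratio is unbounded, and better links do not remove it. Take $\eta=e^{-1/t}$, so that a block of $t$ relays covers one attenuation length. With $d=2t$ our rate is $1/(2e^{2})$ for every $t$. Now allow the point-to-point links to run at $c_{d}=-\log_{2}(1-\eta^{d/2})$, the capacity of a lossy channel assisted by one repeater [23], which also bounds twin-field QKD. We have $c_{d}<3$ for $d\geq t/2$, and these $d$ contribute more than $t^{2}/8$ to the sum in (\ref{rt}). So $r_{t}<8/t^{2}$, and our rate is larger by a factor of order $t^{2}$.

We can also treat random compromise, as in [10]. Let each relay be compromised independently with probability $0<\kappa<1$, and require security except with probability $\delta$ over the coalition. With $t=\lceil\log(n/\delta)/\log(1/\kappa)\rceil$, the coalition lies outside $\mathcal{A}_{t}$ with probability at most $n\kappa^{t+1}\leq\delta$. Fix the total length of the fibre, let $n\rightarrow\infty$, and take $d=\lceil\sqrt{n}\rceil$. Then $(1-t/d)\eta^{d}\rightarrow1$, so the rate tends to one bit per timeslot, even if $99\%$ of the relays are compromised. By contrast, averaging (\ref{cut}) over this coalition bounds every point-to-point network by $\max\{(1-\kappa)^{2}c_{1},\,c_{g+1}\}/(1-\delta)$.

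Finally, we can find the cost of the guarantee sought in [2], that one honest relay anywhere should suffice. For $n\geq2$, every gap then lies inside $[0,n]$ or $[1,n+1]$, and both of these occur. Adding their two constraints bounds twice the rate by
\[
(x_{0,n}+x_{1,n+1})\eta^{n}+2x_{0,n+1}\eta^{n+1}.
\]
All three links use the segment $(1,2)$, so their fractions sum to at most one. We can either make every relay passive, or make $R_{1}$ and $R_{n}$ the sole active relay in turn. The capacity is thus exactly $\max\{\eta^{n+1},\eta^{n}/2\}$. This guarantee can be had, but the relays then extend the range by less than one segment.

\subsection{Twin-Field Links}

At high loss, twin-field QKD [24] outperforms any one-way single-photon link. It lies outside the model of Section 2, because it interferes two signals. Our security proof, however, uses only the fact that the two modes are conjugate measurements of the qubit in (\ref{V}). It therefore extends to twin-field links if each station can measure photon-number parity without absorbing the light, which is a more demanding requirement.

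Let both ends of a link send a coherent pulse of mean photon number $\mu$ to an untrusted beam splitter at its midpoint. Each arm has transmissivity $\eta'=\eta^{d/2}$, with attenuation added on the shorter links at the ends of the chain. Each station acts on the one pulse that passes it. It applies $(-1)^{b\nu}$ in key mode and measures the parity $a$ of $\nu$ in test mode. Stations on the right arm complement $a$. Both modes have the form (\ref{V}) for all inputs, so no alarms or tags are needed and Result 2 holds unchanged.

A detection is reported when exactly one photon leaves the beam splitter. This has probability $2\mu\eta'e^{-2\mu\eta'}$ whatever the modes. In key mode the output port gives the sum of the bits $b$, so $f=0$. Given a detection, two testing stations disagree exactly when an odd number of photons is lost on the path between them. That number is Poissonian with mean at most $2\mu(1-\eta')$. By (\ref{noisy}), the chain achieves $(1-t/d)c_{d}$ against $\mathcal{A}_{t}$, where
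\[
c_{d}=2\mu\eta'e^{-2\mu\eta'}\left[1-h\!\left(\frac{1-e^{-4\mu(1-\eta')}}{2}\right)\right].
\]
The link is the sign-encoded one of Curty, Azuma and Lo [25], with number-resolving detection, and $c_{d}$ is of order $\eta^{d/2}$. For $t\geq1$ the choice $d=t+1$ already exceeds the value (\ref{rt}) for these link rates. We make no claim of optimality in this setting.

\section{Conclusion}

For a chain of single-photon relays that can intercept or modulate, the key rate against an unknown coalition is set entirely by the photons that cross its gaps. One protocol attains this limit for all the gaps at once, so the capacity is the linear program (\ref{cap}). Compromising relays in many places does no more harm than compromising the worst single block. Point-to-point networks lack this property, and can fall short by a factor of order $t^{2}$.

The capacity formula is exact for pure loss, and for noisy links we have only the achievable rate (\ref{noisy}). We have assumed ideal sources and number-resolving detectors, and we have not optimised the finite-size terms. Our comparisons give modulators the same loss as bypass switches, and any extra insertion loss would reduce the gain. As always on a single fibre, Eve can force an abort. The capacity of branching networks, and of relays that make joint measurements, remains to be determined.

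\bigskip
\textbf{References}

\begin{enumerate}
\item Bennett, C.H., Brassard, G., \textit{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing}, Bangalore, 175 (1984)

\item Phoenix, S.J.D., Barnett, S.M., Relay QKD Networks \& Bit Transport, arXiv:1502.06319 (2015)

\item Bechmann-Pasquinucci, H., Pasquinucci, A., Quantum key distribution with trusted quantum relay, arXiv:quant-ph/0505089 (2005)

\item Barnett, S.M., Phoenix, S.J.D., Securing a quantum key distribution network using secret sharing, arXiv:1203.0630 (2012)

\item Stacey, W., Annabestani, R., Ma, X., L\"{u}tkenhaus, N., The security of quantum key distribution using a simplified trusted relay, arXiv:1408.4426 (2014)

\item Krawec, W.O., Wang, B., Brown, R., Finite key security of simplified trusted node networks, arXiv:2404.17420 (2024)

\item Salvail, L., \textit{et al.}, Security of trusted repeater quantum key distribution networks, arXiv:0904.4072 (2009)

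\item Robertson, A., Schaffner, C., Verschoor, S.R., Integrity from algebraic manipulation detection in trusted-repeater QKD networks, arXiv:2602.00069 (2026)

\item Haider, M.K., Khalique, A., Multi-path security in quantum networks with trusted nodes, arXiv:2610.26120 (2026)

\item Beals, T.R., Sanders, B.C., Distributed relay protocol for probabilistic information-theoretic security in a randomly-compromised network, arXiv:0803.2919 (2008)

\item Clermont, S., Gansel, A., Struck, P., Key transport over untrusted QKD relay networks, Cryptology ePrint Archive 2026/1095 (2026)

\item Zhou, H., Lv, K., Huang, L., Ma, X., Quantum network: security assessment and key management, arXiv:1907.08963 (2019)

\item Chaudhary, S., Li Calsi, D., Choi, J., Geitz, M., N\"{o}tzel, J., Distance-security tradeoffs for repeaterless end-to-end QKD networks, arXiv:2411.17547 (2024)

\item Schmid, C., \textit{et al.}, Experimental single qubit quantum secret sharing, \textit{Phys. Rev. Lett.} \textbf{95}, 230505 (2005)

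\item Hillery, M., Bu\v{z}ek, V., Berthiaume, A., Quantum secret sharing, \textit{Phys. Rev. A} \textbf{59}, 1829 (1999)

\item Doosti, M., Hanouz, L., Marin, A., Kashefi, E., Kaplan, M., Establishing shared secret keys on quantum line networks: protocol and security, arXiv:2304.01881 (2023)

\item Grilo, A.B., Hanouz, L., Marin, A., Security of a secret sharing protocol on the Qline, arXiv:2504.19702 (2025)

\item Walk, N., Eisert, J., \textit{PRX Quantum} \textbf{2}, 040339 (2021); Brooks, R.M.J., \textit{et al.}, High-rate multipartite quantum secret sharing with composable security, arXiv:2609.13367 (2026)

\item Renner, R., Security of quantum key distribution, arXiv:quant-ph/0512258 (2005); Tomamichel, M., Schaffner, C., Smith, A., Renner, R., Leftover hashing against quantum side information, \textit{IEEE Trans. Inf. Theory} \textbf{57}, 5524 (2011)

\item Gottesman, D., Lo, H.-K., L\"{u}tkenhaus, N., Preskill, J., Security of quantum key distribution with imperfect devices, \textit{Quantum Inf. Comput.} \textbf{4}, 325 (2004)

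\item Bouman, N.J., Fehr, S., Sampling in a quantum population, and applications, \textit{Proc. CRYPTO 2010}, 724 (2010)

\item Maurer, U.M., \textit{IEEE Trans. Inf. Theory} \textbf{39}, 733 (1993); Ahlswede, R., Csisz\'{a}r, I., \textit{IEEE Trans. Inf. Theory} \textbf{39}, 1121 (1993)

\item Pirandola, S., End-to-end capacities of a quantum communication network, \textit{Commun. Phys.} \textbf{2}, 51 (2019)

\item Lucamarini, M., Yuan, Z.L., Dynes, J.F., Shields, A.J., \textit{Nature} \textbf{557}, 400 (2018)

\item Curty, M., Azuma, K., Lo, H.-K., Simple security proof of twin-field type quantum key distribution protocol, \textit{npj Quantum Inf.} \textbf{5}, 64 (2019)
\end{enumerate}

\end{document}
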